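\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Limit theorems in stratified incompressible flows]
{Anomalous exponents, scaling limit and local limit theorem for random walks in stratified incompressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random scenery; Matheron--de Marsily model; superdiffusion; local limit theorem; hypoellipticity}

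\begin{document}

\begin{abstract}
A particle in a stratified flow obeys $dZ_t=\xi_{S_t}(Z_t)\,dt+\sqrt2\,dW_t$, where $S$ is a random walk on $\ZZ$ of index $\alpha\in(1,2]$ and the $\xi_y$ are i.i.d.\ stationary Gaussian divergence-free vector fields on $\RR^d$. If the fields are constant, this is a random walk in random scenery, of order $t^\delta$ with $\delta=1-1/(2\alpha)$. Otherwise the equation is nonlinear and cannot be integrated. For every smooth covariance with the symmetries of the cube, we determine the mean square displacement at all times up to constant factors. When correlations decay like $|x|^{-2a}$ with $a<1-1/\alpha$, the exponent is $\nu=\delta/(1+a)$. We prove that $Z$ then converges, after rescaling, to a $\nu$-self-similar process which generalizes that of Kesten and Spitzer, and we establish the annealed and quenched local limit theorems. No parameter is assumed to be small.
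\end{abstract}
\maketitle

\section{Introduction}

\subsection{About the model.}
Matheron and de Marsily \cite{MdM} asked whether transport in a porous medium is always diffusive, and found that it is not. A particle which diffuses across layers, each sliding rigidly at its own random speed, travels a distance $t^{3/4}$ along them. Dreizin and Dykhne \cite{DD} had met the same effect in magnetotransport. The displacement is a random walk in random scenery, and its scaling limit is the self-similar process of Kesten and Spitzer \cite{KS}; see \cite{CP,GPLN} for the version on oriented lattices. Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS} proved the corresponding local limit theorems. These results rest on one exact feature: given the transverse motion, the displacement is a sum of independent random variables.

This feature disappears as soon as the velocity varies inside the layers. For general incompressible flows with long-range correlations, the exponents are predicted by self-consistent arguments \cite{BG}. Exact results are known for shear flows \cite{AM1} and some of their perturbations \cite{AM2}. The resolvent method of \cite{LQSY} gives upper and lower bounds with different exponents \cite{KO,LTV}. The borderline cases, where the corrections are logarithmic and the limit is Brownian, are now well understood \cite{CHT,ABK1}. In particular Nguyen \cite{N} treats a layered three-dimensional lattice with variance $t(\log t)^{2/3}$. In the power-law regime, Armstrong, Bou-Rabee and Kuusi \cite{ABK2} obtain the predicted exponent for isotropic flows when it is close to $1/2$. The difficulty in this regime is that the disorder does not weaken under rescaling.

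In this paper each layer carries its own random incompressible flow. We treat the whole range of exponents, and go as far as the local limit theorem.

Let $d\ge2$; the physical case is $d=2$. Let $S$ be a symmetric irreducible continuous-time random walk on $\ZZ$, started at $0$, with
\[
\EE[e^{iqS_t}]=e^{-t\psi(q)},\qquad \psi(q)\sim|q|^\alpha\ \text{ as }q\to0,\qquad \alpha\in(1,2].
\]
The \emph{scenery} $(\xi_y,y\in\ZZ)$ is an i.i.d.\ sequence of centered stationary Gaussian divergence-free vector fields on $\RR^d$. We write its covariance as
\[
\EE\big[(u\cdot\xi_0(x))(v\cdot\xi_0(0))\big]=\int e^{ip\cdot x}\ip{\sigma(p)u}{\sigma(p)v}\,m(dp),\qquad u,v\in\RR^d.
\]
Here $m$ is a finite even measure, and $\sigma(p)=\overline{\sigma(-p)}$ is a nonnegative Hermitian matrix with $\operatorname{tr}\sigma(p)^2=1$ and $\sigma(p)p=0$. We assume throughout that
\begin{equation}\label{standing}
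\int|p|^4\,m(dp)<\infty,\qquad \int_{|p|\le r}\sigma(p)^2\,m(dp)=\frac{m(|p|\le r)}d\,I\quad\text{for all }r\ge0 .
\end{equation}
The first condition makes the fields $C^1$, with sublinear growth. The second holds if their law is invariant under the symmetries of the cube. With $W$ a Brownian motion, and $S,\xi,W$ independent, the particle is $M_t:=(Z_t,S_t)$, where
\[
dZ_t=\xi_{S_t}(Z_t)\,dt+\sqrt2\,dW_t,\qquad Z_0=0 .
\]
We write $\PP,\EE$ for the annealed law and $\EE^\xi$ for the quenched expectation. Rigid layers correspond to $m=\delta_0$.

\subsection{The results.}
Set $s:=1-1/\alpha$, and let $\delta:=(1+s)/2=1-1/(2\alpha)$ be the Kesten--Spitzer exponent. For $r>0$ put
\[
H(r):=\int\frac{m(dp)}{(r\vee|p|)^{2s}},\qquad D(r):=(1+H(r))^{\frac1{1+s}},\qquad\Gamma(r):=r^2D(r).
\]
Then $\Gamma$ is an increasing bijection of $(0,\infty)$, and we define a length $\ell(t)$ by $\Gamma(1/\ell(t))=1/t$.

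\begin{thm}\label{T1} {\bf Order of the displacement.}\\
There is a constant $C$, depending only on $d$, $\psi$ and an upper bound for $m(\RR^d)$, such that for all $t>0$ and $\eps>0$,
\[
C^{-1}\ell(t)^2\le\EE|Z_t|^2\le C\ell(t)^2\qquad\text{and}\qquad\frac1t\int_0^t\PP\big(|Z_v|\le\eps\ell(t)\big)\,dv\le C\eps .
\]
\end{thm}

So transport is diffusive if and only if $\int|p|^{-2s}m(dp)<\infty$. Suppose that $m(|p|\le r)\asymp r^{2a}$ for small $r$, which corresponds to correlations of order $|x|^{-2a}$. Then, for large $t$,
\[
\EE|Z_t|^2\asymp
\begin{cases}
t^{2\delta/(1+a)}&\text{if }a<s,\\
t(\log t)^{1/(2\delta)}&\text{if }a=s,\\
t&\text{if }a>s.
\end{cases}
\]
The first line is the self-consistent prediction. The mean velocity of a layer over a distance $\ell$ is of order $\ell^{-a}$, so one expects $\ell\approx\ell^{-a}t^\delta$. For $\alpha=2$ this gives $\ell\approx t^{3/(4+4a)}$.

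The next two theorems concern this regime, under the following hypothesis.

\medskip\noindent{\bf (H)} For some $a\in[0,s)$ we have $m=\chi^2m_\infty$ and $\sigma(rp)=\sigma(p)$ for $r>0$. Here $m_\infty\ne0$ is an even, locally finite measure with $m_\infty(rE)=r^{2a}m_\infty(E)$. The function $\chi\ge0$ is even, bounded and continuous at $0$, with $\chi(0)=1$.

\medskip\noindent The basic example is $m_\infty(dp)=|p|^{2a-d}dp$, with $\sigma(p)$ proportional to the projection on $p^\perp$. Set
\[
\nu:=\frac\delta{1+a}\in\Big(\frac12,\frac34\Big],\qquad d_*:=d\nu+\frac1\alpha,\qquad M^T_t=(Z_t^T,S_t^T):=\big(T^{-\nu}Z_{Tt},\,T^{-1/\alpha}S_{Tt}\big).
\]

\begin{thm}\label{T2} {\bf Scaling limit.}\\
Assume {\rm(H)} and let $T\to\infty$.
\begin{itemize}
\item Under $\PP$, $M^T$ converges in law in $C(\RR_+,\RR^d)\times D(\RR_+,\RR)$ to a process $(\Delta,U)$. This process has stationary increments, is self-similar with indices $(\nu,1/\alpha)$, and its law depends only on $\alpha$, $\sigma$ and $m_\infty$. Moreover
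\[
\EE|Z_T|^2\sim \EE|\Delta_1|^2\;T^{2\nu},\qquad 0<\EE|\Delta_1|^2<\infty .
\]
\item The quenched law of $M^T$ converges in distribution to a random probability measure, which is not almost surely constant.
\end{itemize}
\end{thm}

For $a=0$, $\Delta$ is the Kesten--Spitzer process with Gaussian scenery. For $a>0$ it formally solves $\dot\Delta_t=\xi^\infty(\Delta_t,U_t)$, where $\xi^\infty$ is a distribution in the first variable and a white noise in the second. No horizontal noise remains in the limit.

\begin{thm}\label{T3} {\bf Local limit theorem.}\\
Assume {\rm(H)}. Then $(\Delta_1,U_1)$ has a bounded continuous density $\rho$. For $t\ge1$, the quenched law of $M_t$ has a density $p_t^\xi(x,y)$ on $\RR^d\times\ZZ$ which is continuous in $x$ with values in $L^1(\PP)$. As $t\to\infty$:
\begin{itemize}
\item uniformly in $(x,y)\in\RR^d\times\ZZ$,
\[
\EE\big[p_t^\xi(x,y)\big]=t^{-d_*}\rho\big(t^{-\nu}x,\,t^{-1/\alpha}y\big)+o(t^{-d_*});
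\]
\item for each $(x,y)\in\RR^{d+1}$, $t^{d_*}p_t^\xi(t^\nu x,\lfloor t^{1/\alpha}y\rfloor)$ converges in law to a random variable with mean $\rho(x,y)$.
\end{itemize}
\end{thm}

\noindent\textbf{Remark.} The proofs use that the scenery is Gaussian and that the vertical motion does not depend on it. They do not cover the stable sceneries of \cite{CGPS}, nor flows which are isotropic in $\RR^{d+1}$. We have no formula for $\rho$, and we do not prove that it is everywhere positive.

\subsection{Outline of the proof.}
At large scales the only dissipation left is vertical, and it is too weak to control the drift. We show that the drift itself produces a horizontal dissipation, at rate $\Gamma(|P|)$ for the frequency $P$.

As in \cite{LQSY,KO}, the resolvent equation is expanded in Wiener chaos, but it is not truncated. In the spirit of multiplier proofs of hypoellipticity, we test it against a modified drift applied to the solution. The layers are independent, so this test function can be spread over a range of vertical frequencies $L$ times larger than the natural one. This leaves the main term unchanged, makes the errors small, and costs only vertical energy. For $\alpha=2$, taking $L$ of order $n^{2/3}$ on the $n$-th chaos gives the dissipation $n^{-2/3}\Gamma$.

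In the resulting norm, the drift is a form of size $O(n)$ on the $n$-th chaos. Since $\sum1/n=\infty$, this is just enough for the limiting equation to have a unique solution. This last step is the argument behind graded sector conditions \cite{SVY,HTV}; see \cite{GP} for the use of Fock space in singular equations. The local limit theorem needs a stronger smoothing estimate. We get it by showing that the quenched semigroup is of trace class per unit volume, uniformly in the scale.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}. The appendix contains a bound on an integral operator. We write $\lesssim$ for an inequality up to a constant factor. In Section \ref{S2} and in the appendix, this constant has the same dependence as $C$ in Theorem \ref{T1}.

\section{Order of the displacement: Proof of Theorem \ref{T1}}\label{S2}

\subsection{A first reduction.}
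For $w=(x,y)$, let $\xi^w$ be the scenery seen from $w$. Let $\TT=\RR/2\pi\ZZ$, and let $|q|$ be the distance from $q\in\TT$ to $0$, so that $\psi(q)\asymp|q|^\alpha$. For $\theta\in\RR^d\times\TT$, $\re z>0$ and $f$ a function of the scenery, set
\[
\cP^\theta_tf(\xi):=\EE^\xi\big[e^{i\theta\cdot M_t}f(\xi^{M_t})\big],\qquad R^\theta_z:=\int_0^\infty e^{-zt}\cP_t^\theta\,dt .
\]

Write $\zeta=(p,q)$ and $d\zeta=m(dp)\,dq/2\pi$. Let $\cF_1$ be the space of $\varphi\in L^2(d\zeta;\mathbb C^d)$ such that $\varphi(\zeta)$ lies in the range of $\sigma(p)$. We represent $u\cdot\xi_y(x)$ by $e^{i\zeta\cdot w}\sigma(p)u\in\cF_1$. The chaos decomposition \cite{J} identifies the square integrable functions of $\xi$ with $\cF=\bigoplus_{n\ge0}\cF_n$, where $\cF_n$ is the $n$-th symmetric tensor power of $\cF_1$. Inner products are linear in the first argument, and $f_n$ is the component of $f$ in $\cF_n$. On $\cF_n$ the \emph{total frequency} is
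\[
(P,Q):=\theta+\zeta_1+\dots+\zeta_n .
\]
The map $f\mapsto e^{i\theta\cdot w}f(\xi^w)$ is multiplication by $e^{i(P,Q)\cdot w}$. We regard $\cS:=|P|^2+\psi(Q)$ and $\Gamma:=\Gamma(|P|)$ as multiplication operators, with $\Gamma(0)=0$.

Given a kernel $\varphi(\zeta;P,Q)$ with values in the range of $\sigma(p)$, define $C_\varphi:\cF_n\to\cF_{n+1}$ by
\[
(C_\varphi f)(\zeta_0,\dots,\zeta_n):=\frac1{\sqrt{n+1}}\sum_{j=0}^n\varphi(\zeta_j;P^{(j)},Q^{(j)})\otimes f\big((\zeta_i)_{i\ne j}\big).
\]
Here $(P^{(j)},Q^{(j)})$ is the total frequency without $\zeta_j$, and $\varphi$ occupies the $j$-th factor. By the triangle inequality,
\begin{equation}\label{crude}
\|C_\varphi f\|^2\le(n+1)\Big\langle\Big(\int|\varphi(\zeta;P,Q)|^2d\zeta\Big)f,f\Big\rangle .
\end{equation}
Let $A:=C_\varphi$ with $\varphi=i\sigma(p)P$. By the product formula, and since $\sigma(p)p=0$, the drift $\xi_0(0)\cdot iP$ acts as $A-A^*$. Let $\cD$ be the set of finite sums of bounded, compactly supported elements of the $\cF_n$.

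\begin{lem}\label{gen}
The process $(\xi^{M_t})$ is stationary, and $(\cP_t^\theta)$ is a strongly continuous contraction semigroup on $\cF$. If $h\in\cF$ and $f=R_z^\theta h$, then
\begin{align}
\|(\re z+\cS)^{1/2}f\|^2&=\re\ip hf,\label{energy}\\
\ip f{(\bar z+\cS+A-A^*)g}&=\ip hg\qquad\text{for all }g\in\cD.\label{weak}
\end{align}
\end{lem}

\begin{proof}
Let $\cL$ be the quenched generator of $M$. Suppose first that $h$ is bounded, and put $F(w)=e^{i\theta\cdot w}f(\xi^w)$. Conditioning on the first jump and using interior elliptic regularity, we see that $F$ is bounded, lies in $W^{2,r}_{\rm loc}$ in each layer for all $r<\infty$, and solves $(z-\cL)F(w)=e^{i\theta\cdot w}h(\xi^w)$.

Let $V$ be a bounded stationary field with this regularity, and let $\phi\in C_c^\infty(\RR^d)$. Integration by parts and $\dv\xi_0=0$ give
\[
\EE\int\phi(x)\,\cL V(x,0)\,dx=0 .
\]
For $\theta=0$ and $V=F$, this reads $z\EE f=\EE h$, which is stationarity. Contractivity follows. Strong continuity holds on bounded continuous cylinder functions, hence on $\cF$. For $V=|F|^2$ and any $\theta$, the same identity is \eqref{energy}. Multiplying the equation for $F$ by the conjugate of $e^{i\theta\cdot w}g(\xi^w)$ and integrating in the same way gives \eqref{weak}. Both identities extend to $h\in\cF$ by density.
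\end{proof}

\subsection{The function $\Gamma$.}

\begin{lem}\label{gam}
For $r>0$ and $c\ge1$,
\begin{itemize}
\item[(i)] $c\,\Gamma(r)\le\Gamma(cr)\le c^2\Gamma(r)$;
\item[(ii)] $m(|p|\le r)\le\Gamma(r)^{1+s}r^{-2}$;
\item[(iii)] $\int\Gamma(r\vee|p|)^{-s}m(dp)\le2D(r)$;
\item[(iv)] $D(r)\le1+m(\RR^d)\Gamma(r)^{-s}$.
\end{itemize}
\end{lem}

\begin{proof}
The function $H$ is nonincreasing and $r^{2s}(1+H(r))$ is nondecreasing, which gives (i). Part (ii) follows from $m(|p|\le r)\le r^{2s}H(r)$.

For (iii), let $\mu(dp)=(r\vee|p|)^{-2s}m(dp)$. Its mass is $H(r)$, and $H(r\vee|p|)\ge\mu\{p':|p'|\ge|p|\}$. So the integral is at most $\int_0^{H(r)}u^{-s/(1+s)}du\le(1+s)D(r)$.

Finally $D^{1+s}\le1+m(\RR^d)r^{-2s}=1+m(\RR^d)D^s\Gamma^{-s}$. Dividing by $D^s\ge1$ gives (iv).
\end{proof}

\subsection{Scheme of the proof.}
Fix $\lambda>0$ and define
\[
e_n:=(n+1)^{-\frac1{1+s}},\qquad\Lambda:=\lambda+\cS+e_n\Gamma\ \text{ on }\cF_n,\qquad\|f\|_\pm:=\|\Lambda^{\pm1/2}f\| .
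\]
Since $s\le1/2$, we have
\begin{equation}\label{en}
n+1\le(n+1)e_n^{-s}\le e_n^{-2}.
\end{equation}
The main estimate of the paper is the following.

\begin{prop}\label{main}
For all $\lambda>0$, $\theta\in\RR^d\times\TT$ and $h\in\cF$, we have $\|R_\lambda^\theta h\|_+\lesssim\|h\|_-$.
\end{prop}

We first deduce the theorem from it. We will often use the bound
\begin{equation}\label{vert}
\int_\TT\frac{dq}{\psi(q)+u}\lesssim u^{-s},\qquad u>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ell=\ell(t)$ and $\lambda=1/t=\Gamma(1/\ell)$. Take $\theta=0$, a unit vector $u$, $h=u\cdot\xi_0(0)$ and $f=R^0_\lambda h$. By Proposition \ref{main}, \eqref{vert} and Lemma \ref{gam}(iii),
\[
\ip hf\lesssim\|h\|_-^2\lesssim\int(\lambda+\Gamma(|p|))^{-s}m(dp)\lesssim D(1/\ell)=\ell^2/t .
\]
The process $f(\xi^{M_v})-f(\xi)-\int_0^v(\lambda f-h)(\xi^{M_{v'}})\,dv'$ is a martingale. Its variance at time $t$ is $2t\ip{h-\lambda f}f\le2t\ip hf$. Also $\|f\|^2\le t\ip hf$ by \eqref{energy}. Hence
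\begin{equation}\label{drift}
\EE\Big|\int_0^t\xi_{S_v}(Z_v)\,dv\Big|^2\lesssim\ell(t)^2 .
\end{equation}
As $t\le\ell(t)^2$, the upper bound follows.

Next, Proposition \ref{main} with $h=1$ gives $|\ip{R_\lambda^{(k,0)}1}1|\lesssim(\lambda+\Gamma(|k|))^{-1}$ for $k\in\RR^d$. Take $k=G/(\eps\ell)$, with $G$ a standard Gaussian vector, and average over $G$. By Lemma \ref{gam}(i), and since $d\ge2$,
\[
\lambda\int_0^\infty e^{-\lambda v}\,\EE\Big[e^{-|Z_v|^2/(2\eps^2\ell^2)}\Big]dv\lesssim\EE\Big[\frac{\Gamma(1/\ell)}{\Gamma(1/\ell)+\Gamma(|G|/(\eps\ell))}\Big]\le\EE\Big[\frac\eps{|G|}\Big]\lesssim\eps .
\]
This proves the second assertion.

Apply it at time $Jt$, with $J$ an integer and $\eps$ a small constant. We find $v\le Jt$ such that $\|Z_v\|_{L^2}\ge c\,\ell(Jt)\ge c\sqrt J\,\ell(t)$. The increments of $Z$ are stationary, so $\|Z_v\|_{L^2}\le J\|Z_t\|_{L^2}+C\ell(t)$. Taking $J$ large gives the lower bound.
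\end{proof}

\subsection{Two estimates on creation operators.}

\begin{lem}\label{sector}
For $f\in\cF_n$ and $g\in\cF_{n+1}$,
\[
|\ip{Af}g|\lesssim\big((n+1)e_n^{-s}\big)^{1/2}\|\Gamma^{1/2}f\|\,\|g\|_+\le(n+1)\|f\|_+\|g\|_+ .
\]
\end{lem}

\begin{proof}
Apply \eqref{crude} to $\Lambda^{-1/2}Af$, and integrate in $q$ using \eqref{vert}. It remains to show that, with $r=|P|$,
\[
\int|\sigma(p)P|^2\,\Gamma(|P+p|)^{-s}m(dp)\lesssim\Gamma(r).
\]
Incompressibility gives $|\sigma(p)P|\le r\wedge|P+p|$. If $|p|>2r$, then $|P+p|\ge|p|/2$. If $|p|\le2r$, then $|P+p|\le3r$, and $u^2\Gamma(u)^{-s}$ is nondecreasing in $u$. In both cases the integrand is $\lesssim r^2\Gamma(r\vee|p|)^{-s}$, and Lemma \ref{gam}(iii) applies. The second inequality holds because $e_n^{-1-s}=n+1$.
\end{proof}

We now introduce the test function. For $L\ge1$, put $\gamma:=\Gamma(|P|\vee|p|)$ and
\[
\varphi_L(\zeta;P,Q):=i\sigma(p)P\,\frac\pi{L\gamma}\,\mathbf 1\big\{|Q+q|\le L\gamma^{1/\alpha}\le1\big\},\qquad B_L:=C_{\varphi_L},
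\]
with $\varphi_L=0$ if $P=0$.

\begin{lem}\label{exch}
Suppose that $|\varphi|\le|\sigma(p)P|$, and let $\Psi_\varphi(P,Q):=\int\ip\varphi{\varphi_L}\,d\zeta$. Then $|\Psi_\varphi|\lesssim\Gamma(|P|)$, and for $f\in\cF_n$ with $\|f\|_+<\infty$,
\[
\big|\ip{C_\varphi f}{B_Lf}-\ip{\Psi_\varphi f}f\big|\lesssim L^{-1}e_n^{-2}\|f\|_+^2 .
\]
If $\varphi=i\sigma(p)P$, then $\Psi_\varphi\ge\Gamma(|P|)/d-CL|P|^2$.
\end{lem}

\begin{proof}
Let $r=|P|$, and define $r_L$ by $\Gamma(r_L)=L^{-\alpha}$. Integrating in $q$ gives
\[
|\Psi_\varphi|\le\int|\sigma(p)P|^2\gamma^{-s}\,\mathbf 1\{r\vee|p|\le r_L\}\,m(dp),
\]
and $\Psi_\varphi$ equals the right-hand side if $\varphi=i\sigma(p)P$. By Lemma \ref{gam}(iii), this integral is at most $2\Gamma(r)$. For $r<r_L$, by \eqref{standing} and the monotonicity of $D$, it is at least
\[
\frac{r^2}d\,D(r)^{-s}\big(H(r)-H(r_L)\big)\ge\frac{r^2}d\big(D(r)-D(r_L)\big).
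\]
The last expression is also a lower bound for $r\ge r_L$, since it is then nonpositive. Lemma \ref{gam}(iv) gives $D(r_L)\lesssim L^{\alpha s}\le L$. This proves the assertions on $\Psi_\varphi$.

Expand $\ip{C_\varphi f}{B_Lf}$ as a double sum. The diagonal terms give $\ip{\Psi_\varphi f}f$. In each of the others, $C_\varphi$ creates a variable $\zeta'$ and $B_L$ creates a different variable $\zeta$. Let $\underline\zeta$ denote the $n-1$ remaining variables, and let $P_0$ be the horizontal part of their total frequency, $\theta$ included. The sum of these terms is at most
\[
\frac{\pi n}L\iiint\frac{|\sigma(p')(P_0+p)|\,|\sigma(p)(P_0+p')|}{\Gamma(|P_0+p'|\vee|p|)}\,|f(\zeta,\underline\zeta)|\,|f(\zeta',\underline\zeta)|\,d\zeta\,d\zeta'\,d\underline\zeta .
\]
By the Cauchy--Schwarz inequality and \eqref{vert},
\[
\int|f(\zeta,\underline\zeta)|\,dq\lesssim\big(e_n\Gamma(|P_0+p|)\big)^{-s/2}\Big(\int|\Lambda^{1/2}f(\zeta,\underline\zeta)|^2dq\Big)^{1/2},
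\]
and likewise for $q'$. What remains is the quadratic form on $L^2(m)$ with kernel
\begin{equation}\label{kernel}
k_{P_0}(p,p'):=\frac{|\sigma(p')(P_0+p)|\,|\sigma(p)(P_0+p')|}{\Gamma(|P_0+p'|\vee|p|)\,\Gamma(|P_0+p|)^{s/2}\,\Gamma(|P_0+p'|)^{s/2}},
\end{equation}
where $0/0=0$. By Lemma \ref{app} in the appendix, this form is bounded uniformly in $P_0$. So the off-diagonal terms are $\lesssim nL^{-1}e_n^{-s}\|f\|_+^2$, and \eqref{en} concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{main}.}
Let $f=R_\lambda^\theta h$, $x_n=\|f_n\|_+$ and $y_n=\|(\lambda+\cS)^{1/2}f_n\|$. Since $\Gamma(r)\lesssim1+r^2$, \eqref{energy} shows that $\sum x_n^2<\infty$. By Lemma \ref{sector} and density, \eqref{weak} holds for every $g\in\cF_{n+1}$ with $\|g\|_+<\infty$. It reads
\begin{equation}\label{tested}
\ip{Af_n}g=\ip{f_{n+1}}{(\lambda+\cS)g}+\ip{f_{n+2}}{Ag}-\ip{h_{n+1}}g .
\end{equation}
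Let $K\ge1$, to be fixed below, and choose
\[
L:=K/e_n,\qquad g:=B_Lf_n .
\]

We first estimate $g$. Lemma \ref{exch} gives $|\ip{C_\varphi f_n}g|\lesssim e_n^{-1}x_n^2$ whenever $|\varphi|\le|\sigma(p)P|$. Now $\Gamma(|P+p|)\le4\gamma$, so $\Gamma g=C_\varphi f_n$ with $|\varphi|\lesssim L^{-1}|\sigma(p)P|$. Similarly $\psi(Q+q)\lesssim L^\alpha\gamma$ on the support of $\varphi_L$, so $\psi(Q)g=C_\varphi f_n$ with $|\varphi|\lesssim L|\sigma(p)P|$. Therefore
\[
\|\Gamma^{1/2}g\|^2\lesssim K^{-1}x_n^2,\qquad\|\psi(Q)^{1/2}g\|^2\lesssim L^2x_n^2 .
\]
By Lemma \ref{gam}(iii), $\int|\varphi_L|^2d\zeta\lesssim1$. So \eqref{crude} and \eqref{en} give $\lambda\|g\|^2\lesssim(n+1)x_n^2\le L^2x_n^2$. As $|P|^2\le\Gamma$, we conclude that $\|g\|_+\lesssim Lx_n$.

Insert these bounds in \eqref{tested}. For the middle term, use the first inequality of Lemma \ref{sector} together with \eqref{en}. This gives
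\[
e_n|\ip{Af_n}g|\lesssim K\big(y_{n+1}+\|h_{n+1}\|_-\big)x_n+K^{-1/2}x_nx_{n+2}.
\]
On the other hand, the lower bound in Lemma \ref{exch} yields
\[
x_n^2=y_n^2+e_n\|\Gamma^{1/2}f_n\|^2\lesssim Ky_n^2+K^{-1}x_n^2+e_n|\ip{Af_n}g| .
\]
The implicit constants do not depend on $n$ or $K$. Sum over $n$, and fix $K$ so large that the terms with $K^{-1}$ and $K^{-1/2}$ are absorbed by the left-hand side. By Young's inequality and \eqref{energy},
\[
\|f\|_+^2\lesssim\sum_ny_n^2+\|h\|_-^2\le\|h\|_-\|f\|_++\|h\|_-^2 .
\]
The proposition follows. \hfill$\square$

\section{The scaling limit: Proof of Theorem \ref{T2}}\label{S3}

From now on (H) holds and $T\ge1$. Constants may depend on the model, but not on $T$. We have $\Gamma(r)\asymp r^{1/\nu}$ for $r\le1$, and $\Gamma(r)\gtrsim r^{1/\nu}$ for all $r$.

\subsection{Rescaling.}
The process $M^T$ is of the same type as $M$. It lives on $E_T:=\RR^d\times T^{-1/\alpha}\ZZ$, its scenery is $\xi^T(x,y):=T^{1-\nu}\xi_{T^{1/\alpha}y}(T^\nu x)$, and $\cS$ is replaced by
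\[
\cS_T:=\kappa_T|P|^2+\psi_T(Q),\qquad\kappa_T:=T^{1-2\nu},\qquad\psi_T(q):=T\psi(T^{-1/\alpha}q).
\]
Because
\begin{equation}\label{crit}
2a\nu+1/\alpha=2(1-\nu),
\end{equation}
the spectral measure of $\xi^T$ is $\chi_T(\zeta)^2\sigma(p)^2\,m_\infty(dp)\,dq/2\pi$, where
\[
\chi_T(\zeta):=\chi(T^{-\nu}p)\,\mathbf 1\{|q|\le\pi T^{1/\alpha}\}.
\]

In this section $\cF$, $\cD$ and $A$ are built from the measure $d\zeta=m_\infty(dp)\,dq/2\pi$ on $\RR^{d+1}$. We realize all the $\xi^T$ on the corresponding Gaussian space, by letting $u\cdot\xi^T(w)$ have kernel $e^{i\zeta\cdot w}\chi_T(\zeta)\sigma(p)u$. The operator $A$ of the rescaled model becomes $A_T:=C_\varphi$ with $\varphi=i\chi_T\sigma(p)P$. The conditional expectation $\pi_T$ given $\xi^T$ converges strongly to the identity, and each $g\in\cD$ is an admissible test function for $T$ large.

Let $\cP_t^{T,\theta}$ be the rescaled semigroup, and $R^{T,\theta}$ its resolvent at $z=1$. Proposition \ref{main} with $\lambda=1/T$ gives, for $h$ in the range of $\pi_T$,
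\begin{equation}\label{mainT}
\|\Lambda_T^{1/2}R^{T,\theta}h\|\lesssim\|\Lambda_T^{-1/2}h\|,\qquad\Lambda_T:=1+\psi_T(Q)+e_n|P|^{1/\nu}\ \text{ on }\cF_n .
\end{equation}

\subsection{The limiting equation.}
Define $\Lambda_\infty$ in the same way, with $\psi_\infty(Q)=|Q|^\alpha$. In this section $\|f\|_\pm$ stands for $\|\Lambda_\infty^{\pm1/2}f\|$. The condition $a<s$ is equivalent to $s/\nu>2a$. By homogeneity, it implies
\begin{equation}\label{UV}
\int\frac{m_\infty(dp)}{(r\vee|p|)^{s/\nu}}=Cr^{1/\nu-2}\qquad\text{and}\qquad\int\frac{d\zeta}{1+|p|^{1/\nu}+|q|^\alpha}<\infty .
\end{equation}
The first identity replaces Lemma \ref{gam}(iii). So Lemma \ref{sector} holds in the present setting, with $\Gamma(r)=r^{1/\nu}$ and the same proof.

Let $\theta\in\RR^{d+1}$ and $\|h\|_-<\infty$. We call $f$ a \emph{solution with source $h$} if $\|f\|_+<\infty$ and
\begin{equation}\label{limeq}
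\ip f{(1+|Q|^\alpha+A-A^*)g}=\ip hg\qquad\text{for all }g\in\cD .
\end{equation}

\begin{prop}\label{uniq}
Every solution satisfies $\|f\|^2+\||Q|^{\alpha/2}f\|^2=\re\ip hf$. In particular there is at most one solution.
\end{prop}

\begin{proof}
By Lemma \ref{sector} and density, we may take $g=f_0+\dots+f_n$ in \eqref{limeq}. The real part of the resulting identity is
\[
\|(1+|Q|^\alpha)^{1/2}g\|^2+\re\ip{f_{n+1}}{Af_n}=\re\ip hg .
\]
By Lemma \ref{sector} again, $\sum_n(n+1)^{-1}|\ip{f_{n+1}}{Af_n}|\lesssim\|f\|_+^2<\infty$. Hence the middle term tends to $0$ along a subsequence.
\end{proof}

\begin{prop}\label{conv}
Let $T\to\infty$ and $\theta_T\to\theta$.
\begin{itemize}
\item[(i)] If $h\in\cF$ and $h_T=\pi_Th$, then $R^{T,\theta_T}h_T$ converges in $\cF$ to the solution with source $h$, which we denote by $R^{\infty,\theta}h$.
\item[(ii)] If $h_T=u\cdot\xi^T(0)$, then $\ip{R^{T,\theta_T}h_T}{h_T}$ converges to a limit which depends only on $u$ and $\theta$.
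\end{itemize}
\end{prop}

\begin{proof}
In case (ii), let $h$ be the first chaos kernel $\sigma(p)u$, so that $\|h\|_-<\infty$ by \eqref{UV}. Put $f_T=R^{T,\theta_T}h_T$. When $(P,Q)$ stays in a bounded set and $|q|\le\pi T^{1/\alpha}$, we have
\begin{equation}\label{tail}
1+\psi_T(Q+q)+|P+p|^{1/\nu}\gtrsim1+|p|^{1/\nu}+|q|^\alpha .
\end{equation}
So, by \eqref{mainT} and \eqref{UV}, $\|\Lambda_T^{1/2}f_T\|$ is bounded in both cases. Let $f$ be a weak limit point of $f_T$ in $\cF$. The multipliers $\Lambda_T$ converge locally uniformly to $\Lambda_\infty$, hence $\|f\|_+<\infty$.

Fix $g\in\cD$. Then $\cS_Tg\to|Q|^\alpha g$ and $A_T^*g\to A^*g$ in $\cF$, by dominated convergence. Split $A_Tg$ according to whether the created variable satisfies $|\zeta|\le r$ or $|\zeta|>r$. The first part converges in $\cF$ to the corresponding part of $Ag$. Call the second part $g_{T,r}$. By \eqref{crude}, \eqref{UV} and \eqref{tail}, $\|\Lambda_T^{-1/2}g_{T,r}\|\to0$ as $r\to\infty$, uniformly in $T\le\infty$. Thus $\ip{f_T}{A_Tg}\to\ip f{Ag}$, and \eqref{weak} passes to the limit. So $f$ is a solution, and by Proposition \ref{uniq} the whole family converges weakly to it. The same splitting applied to $h_T$ proves (ii).

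In case (i), \eqref{energy} and Proposition \ref{uniq} give
\[
\limsup_{T\to\infty}\big(\|f_T\|^2+\|\psi_T(Q)^{1/2}f_T\|^2\big)\le\re\ip hf=\|f\|^2+\||Q|^{\alpha/2}f\|^2 .
\]
Both terms on the left are weakly lower semicontinuous. Hence $\|f_T\|\to\|f\|$, and the convergence is strong.
\end{proof}

\subsection{Convergence of the processes.}
The operator $R^{\infty,\theta}$ has dense range. Indeed, if $h$ is orthogonal to its range, Proposition \ref{uniq} gives $R^{\infty,\theta}h=0$, and then $h=0$ by \eqref{limeq}. Extend $\cP_t^{T,\theta}$ by the identity on the kernel of $\pi_T$. By Proposition \ref{conv} and the Trotter--Kato theorem \cite[Theorem III.4.9]{EN}, these contraction semigroups converge strongly:
\begin{equation}\label{TK}
\cP_t^{T,\theta}\longrightarrow\cP_t^{\infty,\theta}\qquad\text{for all }t\ge0,\ \theta\in\RR^{d+1},
\end{equation}
where $\cP^{\infty,\theta}$ is a semigroup with resolvent $R^{\infty,\theta}$ at $1$. For $0=t_0<\dots<t_k$, the Markov property gives
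\begin{equation}\label{fdd}
\EE^\xi\Big[\exp\Big(i\sum_{j=1}^k\theta_j\cdot(M^T_{t_j}-M^T_{t_{j-1}})\Big)\Big]=\cP^{T,\theta_1}_{t_1}\cP^{T,\theta_2}_{t_2-t_1}\cdots\cP^{T,\theta_k}_{t_k-t_{k-1}}1 .
\end{equation}
By \eqref{TK}, this converges in $L^2$ to a limit which involves only $\alpha$, $\sigma$ and $m_\infty$.

We turn to tightness. The left-hand side of \eqref{drift} is $\lesssim t^2\wedge\ell(t)^2\lesssim t^{2\nu}$ for all $t>0$. As the increments are stationary and $2\nu>1$, Kolmogorov's criterion applies to the rescaled integral of the drift. The rescaled Brownian term tends to $0$, and $S^T$ converges to a stable process. So the annealed laws are tight, and they converge by \eqref{fdd}. The limit inherits stationary increments. It is self-similar because the convergence holds along all real $T$.

Tightness of the annealed laws implies tightness of the quenched laws as random measures. Since the variables \eqref{fdd} converge jointly, there is only one limit point. Suppose that it is deterministic. Then $R^{\infty,\theta}1$ is a constant $c_\theta$ for every $\theta=(k,0)$. Taking $g=1$ in \eqref{limeq} gives $c_\theta=1$. Taking $g\in\cF_1$ then gives $\sigma(p)k=0$ for $m_\infty$-almost every $p$. This cannot hold for all $k$, because $\operatorname{tr}\sigma^2=1$.

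\subsection{Convergence of the second moment.}
Let $\tau$ be an independent exponential time with mean $1$, and let $u$ be a unit vector. For $r>0$, set
\[
\Phi_T(r):=r^{-2}\,\EE\big[1-\cos(r\,u\cdot Z^T_\tau)\big].
\]
Write $R=R^{T,(ru,0)}$, $h=u\cdot\xi^T(0)$ and $c=1+\kappa_Tr^2$. It\^o's formula gives $1=cR1-irRh$. Equation \eqref{weak} with $g=1$ gives $c\ip{Rh}1=ir\ip{Rh}h$. Therefore
\[
\Phi_T(r)=r^{-2}\big(1-\re\ip{R1}1\big)=\kappa_T/c+\re\ip{Rh}h/c^2 .
\]
By Proposition \ref{conv}(ii), this has a limit as $T\to\infty$ and $r\to0$ jointly. So the two iterated limits agree, which means that $\EE(u\cdot Z^T_\tau)^2\to\EE(u\cdot\Delta_\tau)^2<\infty$.

Consequently $|Z_\tau^T|^2$ is uniformly integrable along any sequence $T\to\infty$. The same then holds for $|Z^T_V|^2$, with $V$ independent and uniform on $[0,1]$. Finally $Z_1^T=Z_V^T+(Z_1^T-Z_V^T)$, and both terms have the law of $Z_V^T$. Hence $\EE|Z_1^T|^2\to\EE|\Delta_1|^2$. This limit is positive and finite by Theorem \ref{T1}. \hfill$\square$

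\section{The local limit theorem: Proof of Theorem \ref{T3}}\label{S4}

\subsection{The trace per unit volume.}
Give $E_T$ the Haar measure $dx\otimes T^{-1/\alpha}\sum_y\delta_y$. We consider random operators $K$ on $L^2(E_T)$ which are covariant under translations. Examples are Fourier multipliers, multiplication by a stationary field, and the quenched semigroup $\cP_t$ of $M^T$. Such an operator is the direct integral of its actions $K^\theta$ on the functions $w\mapsto e^{i\theta\cdot w}f(\xi^w)$. The fibres of $\cP_t$ are the $\cP_t^{T,\theta}$.

The bounded covariant operators form a von Neumann algebra, with the semifinite trace
\[
\Tr(K^*K)=\EE\int_{E_T}|K(0,w)|^2dw=\int\|K^\theta1\|^2\frac{d\theta}{(2\pi)^{d+1}};
\]
see \cite{BGKS}. Let $\|K\|_N:=(\Tr|K|^N)^{1/N}$, let $\|K\|_\infty$ be the operator norm, and let $\rk K$ be the trace of the range projection of $K$. H\"older's inequality holds for these norms. The rank is subadditive and does not increase under multiplication \cite{FK}. We use four further facts.
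\begin{itemize}
\item[(a)] If $\|K\|_N<\infty$, then $K=K'+K''$ with $\|K'\|_\infty\le\frac12$ and $\rk K''\le(2\|K\|_N)^N$. To see this, cut the spectrum of $|K|$ at $\frac12$.
\item[(b)] If $K=K'+K''$, then $\|K\|_N\le\|K'\|_N+(\rk K'')^{1/N}\|K\|_\infty$. This follows from the inequality $\mu_{t+t'}(K)\le\mu_t(K')+\mu_{t'}(K'')$ for generalized singular numbers \cite[Lemma 2.5]{FK}.
\item[(c)] If $X$ is a stationary field, $\Pi$ is a Fourier projection and $N\ge2$, then $\|X\Pi\|_N\le\|X(0)\|_{L^N(\PP)}(\Tr\Pi)^{1/N}$. This is clear for $N=2$ and $N=\infty$, and one interpolates.
\item[(d)] If $\|K\|_1<\infty$, then $w\mapsto K(0,w)$ has a version which is continuous in $L^1(\PP)$, and $\EE|K(0,w)|\le\|K\|_1$. To see this, write $K=K_1K_2$ with $\|K_1\|_2\|K_2\|_2=\|K\|_1$.
\end{itemize}

\subsection{Scheme of the proof.}
For $j\ge0$, let $\Pi_j$ be the Fourier projection on the box
\[
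\mathcal B_j:=\{|p|\le2^{j\nu},\ |q|\le2^{j/\alpha}\}.
\]
Then $\Tr\Pi_j\lesssim2^{jd_*}$ and $\mathcal B_j+\mathcal B_j\subset\mathcal B_{j+2}$.

\begin{prop}\label{trace}
There is $c>0$ such that $\|\cP_1(1-\Pi_j)\|_1\lesssim2^{-cj}$ for all $j\ge0$ and $T\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T3}]
The kernel $\cP_1(0,w)$ is $T^{d_*}p_T^\xi(T^\nu x,T^{1/\alpha}y)$. Since $\|\cP_1\|_1<\infty$, it has an $L^1$-continuous version. For $T\le\infty$ and $w\in\RR^{d+1}$, put
\[
\rho_j^T(w):=\int_{\mathcal B_j}e^{-i\theta\cdot w}\,\cP_1^{T,\theta}1\,\frac{d\theta}{(2\pi)^{d+1}} .
\]
For $2^j\le T<\infty$ and $w\in E_T$, this is the kernel of $\cP_1\Pi_j$. So (d) and Proposition \ref{trace} give
\[
\sup_{w\in E_T}\EE\big|\cP_1(0,w)-\rho_j^T(w)\big|\lesssim2^{-cj}.
\]
By \eqref{TK} and dominated convergence, $\rho_j^T(w)\to\rho_j^\infty(w)$ in $L^2$, uniformly in $w$. Each $\rho_j^\infty$ is bounded and uniformly continuous with values in $L^2$.

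It follows that $\rho_j^\infty$ converges in $L^1$, uniformly in $w$, to a limit $\rho^\infty$, and that
\[
\sup_{w\in E_T}\EE\big|\cP_1(0,w)-\rho^\infty(w)\big|\longrightarrow0 .
\]
The function $\rho:=\EE\rho^\infty$ is bounded and continuous. It is the uniform limit of the truncated inverse Fourier transforms of the characteristic function of $(\Delta_1,U_1)$, so it is the density of this vector. Both assertions follow.
\end{proof}

It remains to prove Proposition \ref{trace}. Fix $\eps>0$ and an integer $N$ such that
\[
\beta:=\tfrac12-2\eps>1-\nu,\qquad d_*/N\le\eps/200 .
\]
Then $\frac14\le1-\nu<\beta<\nu$. Put $\Theta_0:=\Pi_0$ and $\Theta_j:=\Pi_j-\Pi_{j-1}$, and for $J\ge0$ let
\[
\Omega_J:=\sum_{j\ge0}2^{\beta(j-J)_+}\Theta_j .
\]
From now on $\cS$ is the Fourier multiplier $\kappa_T|p|^2+\psi_T(q)$, and $\cA:=\xi^T\cdot\nabla$. All derivatives are horizontal. For $\re z=1$, let $R=R_z$ be the resolvent of $(\cP_t)$. By \eqref{energy},
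\[
\|R\|_\infty\le1,\qquad\|\cS^{1/2}R\|_\infty\le1 .
\]
The next lemma says that $R$ is regularizing, up to an error of small rank.

\begin{lem}\label{rank}
If $|z|\le4\cdot2^{J(1+\eps/4)}$, then $\Omega_JR=Y'+Y''$ with $\|Y'\|_\infty\lesssim1$ and $(\rk Y'')^{1/N}\lesssim2^{-J\eps/8}$.
\end{lem}

\subsection{Proof of Proposition \ref{trace}.}
Let $c=\eps/100$. Let $j(z)$ be the smallest $j\ge0$ such that $|z|\le2^{j(1+\eps/8)}$. For $j\ge j(z)$, Lemma \ref{rank} applies with $J=\lfloor j(1-\eps/16)\rfloor$. Since $\Theta_jR=\Theta_j\Omega_J^{-1}(Y'+Y'')$, fact (b) gives
\begin{equation}\label{high}
\|\Theta_jR\|_N\lesssim2^{-\beta(j-J)}2^{jd_*/N}+2^{-J\eps/8}\lesssim2^{-cj}.
\end{equation}

For the low frequencies, take $j=j(z)$ and the corresponding $J$. By \eqref{weak} with $g=1$,
\[
\Pi_jR=z^{-1}\Pi_j(1-\cS R)+z^{-1}\Pi_j\cA\,\Omega_J^{-1}(Y'+Y'') .
\]
As $\|\Pi_j\cS^{1/2}\|_\infty\lesssim2^j$, we have $\|\Pi_j(1-\cS R)\|_N\lesssim2^{j(1+d_*/N)}$. Next write $\cA\phi=\dv(\xi^T\phi)$. For $i\ge j$, only the frequencies of $\xi^T$ in $\mathcal B_{i+2}$ contribute to $\Pi_j\cA\Pi_i$. By \eqref{crit}, they form a Gaussian field of size $\lesssim2^{i(1-\nu)}$. So, by (c) and since $\beta>1-\nu$,
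\[
\|\Pi_j\cA\,\Omega_J^{-1}\|_N\lesssim\sum_{i\ge j}2^{j\nu}\,2^{i(1-\nu)}\,2^{-\beta(i-j)}\,2^{jd_*/N}\lesssim2^{j(1+d_*/N)}.
\]
As $|z|\gtrsim2^{j(1+\eps/8)}$, fact (b) gives $\|\Pi_jR\|_N\lesssim2^{-cj}$. Together with \eqref{high}, this shows that
\[
\|R_z\|_N\lesssim|z|^{-c/2},\qquad\|(1-\Pi_j)R_z\|_N\lesssim2^{-cj}\qquad\text{for all }j\ge0,\ \re z=1 .
\]

By H\"older's inequality, $\|(1-\Pi_j)R_z^N\|_1\lesssim2^{-cj}|z|^{-c(N-1)/2}$. This is integrable on the line $\re z=1$, because $cN\ge2d_*>3$. Let $K$ be bounded and of trace class. The continuous function $t\mapsto t^{N-1}\Tr(K(1-\Pi_j)\cP_t)$ has Laplace transform $(N-1)!\Tr(K(1-\Pi_j)R_z^N)$. Fourier inversion at $t=1$ gives
\[
|\Tr(K(1-\Pi_j)\cP_1)|\lesssim2^{-cj}\|K\|_\infty .
\]
Hence $\|(1-\Pi_j)\cP_1\|_1\lesssim2^{-cj}$. The adjoint of $\cP_1$ is the semigroup in the scenery $-\xi$, which has the same law as $\xi$. This proves the proposition. \hfill$\square$

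\subsection{Proof of Lemma \ref{rank}.}
We use the idea of Proposition \ref{main} again, with a spreading factor $2^{j\eps}$ which now depends on the frequency.

\medskip\noindent\emph{Step 1: frequencies controlled by $\cS$.}
For $j\ge1$, write $\Theta_j=\Theta_j'+\Theta_j''$. Here $\Theta_j'$ is the part where $|p|>2^{(j-1)\nu}$ if $2^{j(1+\alpha\eps)}\le T$, and $\Theta_j'=0$ otherwise. On the support of $\Theta_j''$ there are two possibilities. Either $|q|>2^{(j-1)/\alpha}$, and then $\psi_T(q)\gtrsim2^j$. Or $|p|>2^{(j-1)\nu}$ and $T<2^{j(1+\alpha\eps)}$, and then $\kappa_T|p|^2\gtrsim2^{j(1-\eps)}$ because $\alpha(2\nu-1)\le1$. Hence
\begin{equation}\label{easy}
\|\Theta_j''R\|_\infty\lesssim2^{-j(1-\eps)/2}.
\end{equation}

\medskip\noindent\emph{Step 2: an approximate right inverse of the drift.}
Let $2^{j(1+\alpha\eps)}\le T$. Keep only the frequencies $|p|\le2^{j\nu}$, $|q|\le2^{j(1/\alpha+\eps)}$ of $\xi^T$. By \eqref{standing} and \eqref{crit}, the resulting field has covariance matrix $v_jI$, with $v_j\asymp2^{j(2-2\nu+\eps)}$. Let $\eta_j$ be this field divided by $v_j$. Then
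\[
\Xi_j:=\xi^T\otimes\eta_j-I\ \text{ is centered},\qquad\EE|\eta_j|^2\asymp2^{-j(2-2\nu+\eps)}.
\]
Since $\dv\xi^T=0$, we have $\cA(\eta_j\cdot\nabla\phi)=\dv\nabla\phi+\mathcal E_j\phi$, where
\begin{equation}\label{twoforms}
\mathcal E_j\phi=\dv(\Xi_j\nabla\phi)=\Xi_j:\nabla^2\phi+\big((\xi^T\cdot\nabla)\eta_j\big)\cdot\nabla\phi .
\end{equation}
Set $G_j:=(\eta_j\cdot\nabla)\,|p|^{-2}\Theta_j'$ and $F_j:=\mathcal E_j\,|p|^{-2}\Theta_j'$, so that $\cA G_j=F_j-\Theta_j'$.

In each fibre $G_j^\theta1\in\cD$. So \eqref{weak} gives $R^*(\bar z+\cS+\cA)G_j=G_j$, as an identity between operators of finite norm $\|\cdot\|_2$. Its adjoint is
\begin{equation}\label{param}
\Theta_j'R=G_j^*\big((z+\cS)R-1\big)+F_j^*R .
\end{equation}
By (c), $\|G_j\|_N\lesssim2^{-j(1+\eps/2-d_*/N)}$. The range of $G_j$ only contains frequencies with $|p|\lesssim2^{j\nu}$ and $|q|\lesssim2^{j(1/\alpha+\eps)}$, where $\cS\lesssim2^{j(1+\alpha\eps)}$. Therefore
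\begin{equation}\label{cost}
\big\|G_j^*\big((z+\cS)R-1\big)\big\|_N\lesssim2^{-j(1/2-\eps)}+|z|\,2^{-j(1+3\eps/8)}.
\end{equation}

\medskip\noindent\emph{Step 3: the error term.}
Let $X$ and $X'$ be jointly stationary centered Gaussian fields, with spectral measures $\mu$ and $\mu'$. By Wick's formula, the spectral measure of $XX'-\EE XX'$ is at most $2\,\mu*\mu'$.

For $l\ge j$, the spectral measure of $\xi^T$ gives mass $\lesssim2^{2l(1-\nu)}$ to every translate of $\mathcal B_{l+2}$ by a frequency of $\eta_j$. This is where we use that it is uniform in $q$. So the part of $\Xi_j$ with frequencies in $\mathcal B_{l+2}$ has $L^2(\PP)$ norm
\[
\lesssim2^{l(1-\nu)}\big(\EE|\eta_j|^2\big)^{1/2}\lesssim2^{-j\eps/2}\,2^{(l-j)(1-\nu)}.
\]
The same bound holds in $L^N(\PP)$, since all these norms are equivalent on the second chaos. For the centered field $(\xi^T\cdot\nabla)\eta_j$ it holds with an extra factor $2^{j\nu}$.

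Only these parts, with $l=i\vee j$, contribute to $\Theta_iF_j$. Use the first expression in \eqref{twoforms} when $i\le j$, and the second when $i>j$. By (c),
\[
\|\Theta_iF_j\|_N\lesssim2^{-3j\eps/8}\times
\begin{cases}
2^{-(j-i)\nu}&\text{if }i\le j,\\
2^{(i-j)(1-\nu)}&\text{if }i>j.
\end{cases}
\]
Since $1-\nu<\beta<\nu$, summing over $i$ gives
\begin{equation}\label{err}
2^{\beta(j-J)}\|F_j^*\,\Omega_J^{-1}\|_N\lesssim2^{-3j\eps/8}\qquad\text{for }j>J .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
For fixed $T$, the multiplier $\Omega_J^2$ is at most a multiple of $1+\cS$. So $Y:=\Omega_JR$ is bounded. Decompose it over $j$, and use \eqref{param} for the finitely many $j>J$ with $\Theta_j'\ne0$. We get $Y=V_0+V_1+KY$, where
\begin{gather*}
V_0:=\Pi_JR+\sum_{j>J}2^{\beta(j-J)}\Theta_j''R,\qquad V_1:=\sum_{j>J}2^{\beta(j-J)}G_j^*\big((z+\cS)R-1\big),\\
K:=\sum_{j>J}2^{\beta(j-J)}F_j^*\,\Omega_J^{-1}.
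\end{gather*}
By \eqref{easy}, $\|V_0\|_\infty\lesssim1$. By \eqref{cost}, \eqref{err} and the assumption on $z$,
\[
\|V_1\|_N+\|K\|_N\lesssim2^{-J\eps/8}.
\]
Split $V_1=V_1'+V_1''$ and $K=K'+K''$ as in (a). Then
\[
Y=(1-K')^{-1}(V_0+V_1')+(1-K')^{-1}(V_1''+K''Y),
\]
which is the required decomposition. \hfill$\square$

\appendix
\section{Control of the off-diagonal kernel}

\begin{lem}\label{app}
The kernel $k=k_{P_0}$ of \eqref{kernel} defines an operator on $L^2(m)$ whose norm is $\lesssim1$, uniformly in $P_0\in\RR^d$.
\end{lem}

\begin{proof}
Suppose first that $r_0:=|P_0|>0$. Let $r_i=2^ir_0$ and $\Gamma_i=\Gamma(r_i)$. Let $O_0=\{|p|\le2r_0\}$, and $O_i=\{r_i<|p|\le2r_i\}$ for $i\ge1$. We treat separately the set
\[
\mathcal O:=\big\{(p,p'):|p|\vee|P_0+p'|<r_0/2\big\}\subset O_0\times O_0 .
\]

On $(O_i\times O_j)\setminus\mathcal O$ we have $|P_0+p|\le3r_i$, $|P_0+p'|\le3r_j$ and $|p|\vee|P_0+p'|\ge r_{i\vee j}/2$. As $u\,\Gamma(u)^{-s/2}$ is nondecreasing,
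\[
k(p,p')\lesssim\frac{r_ir_j}{(\Gamma_i\Gamma_j)^{s/2}\,\Gamma_{i\vee j}} .
\]
The norm of this block is at most the supremum of $k$ times $(m(O_i)m(O_j))^{1/2}$. By Lemma \ref{gam}(i) and (ii), it is therefore
\[
\lesssim(\Gamma_i\Gamma_j)^{1/2}/\Gamma_{i\vee j}\le2^{-|i-j|/2}.
\]
By Schur's test, the restriction of $k$ to the complement of $\mathcal O$ has norm $\lesssim1$.

On $\mathcal O$ we bound the Hilbert--Schmidt norm. Write $r=|P_0+p'|$, which we may assume positive, and $u=r\vee|p|$. Then $|P_0+p|\ge r_0/2$. By incompressibility,
\[
|\sigma(p')(P_0+p)|=|\sigma(p')(P_0+p'+p)|\le2u .
\]
Thus $k^2\lesssim r^2\Gamma(r)^{-s}\Gamma_0^{-s}\,u^2\Gamma(u)^{-2}$. Splitting $u$ dyadically and using Lemma \ref{gam}(i) and (ii),
\[
\int u^2\Gamma(u)^{-2}m(dp)\lesssim\sum_{l\ge0}\Gamma(2^lr)^{s-1}\lesssim\Gamma(r)^{s-1}.
\]
Since $r^2/\Gamma(r)\le r_0^2/\Gamma_0$, we conclude that
\[
\iint_{\mathcal O}k^2\,m(dp)\,m(dp')\lesssim r_0^2\,\Gamma_0^{-1-s}\,m(O_0)\lesssim1 .
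\]

If $P_0=0$, then $k$ vanishes when $p=0$ or $p'=0$. The first argument applies with $r_i=2^i$, $i\in\ZZ$, and there is no exceptional set.
\end{proof}

\end{document}
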